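\documentclass[aps,prd,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\pa}{\partial}
\newcommand{\bA}{\mathbf{A}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Necessary and sufficient consistency conditions for CPT-even and CPT-odd Lorentz-violating electrodynamics with an isotropic background field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lorentz Invariance Violation (LIV) at high energies would appear in electrodynamics as a tower of CPT-even and CPT-odd operators. For an isotropic background, we determine exactly which values of their coefficients can arise from a stable, causal and unitary theory whose new states have mass at least $m$. We show that stability and microcausality force the coefficients, in units of $m$, to be the free cumulants of a probability measure on $[-2,2]$ that obeys one family of linear inequalities. Up to any odd mass dimension $d=2n+3$, this gives an explicit matrix inequality of order $n+1$. The condition is also sufficient: every solution is realized by a local, gauge-invariant, stable, causal and unitary quadratic action, in which the photon mixes with at most $n$ vector fields of mass $m$. We solve the condition in closed form for $d\le6$. If $m$ is left free, every finite set of high derivative coefficients is allowed when light is strictly subluminal at low energies, and no nonzero set is allowed when it is luminal. Hence neither CPT parity nor vacuum birefringence decides whether a model is consistent.
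\end{abstract}
\maketitle

\section{Introduction}

Several approaches to quantum gravity allow Lorentz symmetry to be broken near the Planck mass $M_P$. This scale cannot be reached directly, but small changes in the propagation of light accumulate over astrophysical distances and can be tested \cite{liberati}. The usual language for these tests is Effective Field Theory (EFT). In the photon sector it includes the Carroll-Field-Jackiw (CFJ) term \cite{cfj}, the Myers-Pospelov term \cite{mp} and, in general, the Standard Model Extension (SME) \cite{ck,km}. Since the coefficients are free parameters, one would like to know which values are compatible with stability, causality and unitarity.

This question has mostly been studied one operator at a time \cite{ak,ks,reyes,casana,ferreira}. Sampaio and Passos \cite{sp} wrote down one isotropic operator for each mass dimension $d\ge3$ and examined its velocities and propagator residues. They concluded that the CPT-even operators are consistent within the EFT, while the CPT-odd ones violate causality and unitarity, and they attributed the difference to birefringence.

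A stronger test is microcausality at complex momentum, $\im\omega\le|\im k|$. Heller {\it et al.} \cite{heller1,heller2} used it to bound the Taylor coefficients of $\omega(k)$ in units of the convergence radius $R$, and showed that a luminal mode admits no corrections (see also Refs.~\cite{hui,media}). For non-dissipative modes, the strongest results we know are those of Creminelli, Mancini and McBlain \cite{cmm} and of Pajer and Salehian \cite{ps}. They characterize the branches $\omega(k)$ that are causal in the disk $|k|<R$, and Ref.~\cite{cmm} also gives necessary conditions on $\omega^2(k)$. Reference \cite{ps} approaches its bounds on individual coefficients with globally causal Green functions, but stresses that causality in a disk does not imply global causality. Moreover, $R$ is not the mass of a particle. For relaxational spectra, Gavassino \cite{gav1,gav2} and Serantes \cite{serantes} have obtained bounds in terms of the spectral gap. Brants \cite{brants} has completed subluminal hydrodynamic modes causally, by restricting them to a region of momentum space.

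In this work we take as the scale the mass $m$ of the lightest new state, and we find the exact set of allowed coefficients, for all mass dimensions together. Every point outside this set is excluded, and every point in it is realized by an explicit local action. To our knowledge, neither the criterion nor its converse was known. The proof uses hyperbolas in the complex momentum plane, an idea that goes back to Jost, Lehmann and Dyson \cite{jld} and was applied to dispersion laws by Bros and Epstein \cite{be}. The momentum-space diamond used below has a relaxational counterpart in Ref.~\cite{gav2}.

Section II reviews the model of Ref.~\cite{sp} and corrects its unitarity analysis. Section III derives the criterion, constructs the completions and works out the consequences. Section IV contains the conclusions, and Appendix A gives the relation to the SME. We use natural units and $\eta_{\mu\nu}=\diag(1,-1,-1,-1)$. Causality always refers to the light cone of $\eta_{\mu\nu}$. As in Refs.~\cite{sp,cmm}, loops of light fields are neglected.

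\section{The Sampaio-Passos photon-sector model revisited}

Let $u^\mu=(1,\vec0)$ and $\Pi_{\mu\nu}=\epsilon_{\mu\nu\rho\sigma}u^\rho\pa^\sigma$, so that $\pa_\mu\Pi^{\mu\nu}=0$. The operators of Ref.~\cite{sp} are the powers of $\Pi$, and we consider all of them at once:
\be\label{eft}
S=\int d^4x\bigg[-\frac14F_{\mu\nu}F^{\mu\nu}+j_\mu A^\mu-\frac12\sum_{d\ge3}\frac{\xi_d}{M_P^{d-4}}A_\mu(\Pi^{d-2})^{\mu\nu}A_\nu\bigg].
\ee
Even $d$ is CPT-even, odd $d$ is CPT-odd, and $d=3$ is the CFJ term. Up to a conventional sign, $\Pi$ is the curl. It annihilates the temporal and longitudinal components of $A_\mu$, and it has eigenvalues $\kappa=\pm|\vec k|$ on the circular polarizations. Both polarizations are thus described by the dispersion relation
\be\label{disp}
\omega^2=f(\kappa)=\kappa^2-\sum_{d\ge3}\frac{\xi_d}{M_P^{d-4}}\,\kappa^{d-2}.
\ee

The Coulomb interaction is unchanged. For a conserved current with circular components $J_\pm$, the saturated propagator is therefore
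\be\label{sp}
SP=i\bigg[\frac{|J_+|^2}{\omega^2-f(|\vec k|)}+\frac{|J_-|^2}{\omega^2-f(-|\vec k|)}+\frac{|J_0|^2}{|\vec k|^2}\bigg].
\ee
Both residues have the Maxwell sign, so birefringence produces no ghost.\footnote{Reference \cite{sp} reports opposite signs. Its CPT-odd poles are at $\omega^2-|\vec k|^2=\pm\Delta$, with $\Delta=\xi_d|\vec k|^{d-2}/M_P^{d-4}$. There the numerator of its saturated propagator is $\pm i\Delta(J_1^2+J_2^2)$, and the $\omega^2$-derivative of the denominator $(\omega^2-|\vec k|^2)^2-\Delta^2$ is $\pm2\Delta$. The two signs cancel. Unitarity at real energies was also found in the timelike model of Ref.~\cite{ferreira}.}

On the other hand, suppose that the sum stops at some $d\ge5$. The leading term of $f$ is negative along some ray in the complex $\kappa$ plane. On this ray $|\im\omega|$ grows at least as $|\kappa|^{3/2}$, and microcausality fails for either CPT parity, as expected from Ref.~\cite{heller1}. A finite list of coefficients must therefore be read as the beginning of a low-energy expansion, and the question is whether some consistent theory has that expansion.

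\section{Consistency of the high derivative LIV extensions of electrodynamics}

We first specify the theories that may lie behind Eq.~(\ref{eft}). Take $\vec k=\kappa\hat n$, and consider the field components with one unit of angular momentum along $\hat n$. Let $K(\omega,\kappa)$ be the determinant of the wave operator in this sector, which contains no $U(1)$ gauge mode. We say that a theory is {\it stable and causal with gap $m$} if
\begin{itemize}
\item[(i)] $K$ is even in $\omega$, and is holomorphic in the tubes $|\im\omega|>|\im\kappa|$ and in a complex neighborhood of the real diamond $|\omega|+|\kappa|<m$;
\item[(ii)] $K$ has no zeros in the tubes;
\item[(iii)] $K(\omega,0)$ has a double zero at $\omega=0$ and no other zero in $-m<\omega<m$.
\end{itemize}

Condition (i) is automatic for a real, local, rotation-invariant quadratic action with finitely many bosonic fields and derivatives. In that case $K$ is a real polynomial, and complex conjugation followed by a rotation that reverses $\hat n$ gives $K(-\omega,\kappa)=K(\omega,\kappa)$. The condition also allows heavy continua with thresholds outside the diamond. Condition (ii) holds because a stable and causal retarded Green function is tempered and supported in the forward cone. Its Fourier transform is then holomorphic in the upper tube, where it inverts the wave operator. Condition (iii) says that the photon is the only state in this sector with rest energy below $m$.

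By (i) and (iii), the zeros of $K$ near the origin form one analytic branch $\omega^2=f(\kappa)$. Its Taylor series defines the $\xi_d$ through Eq.~(\ref{disp}). We call the theory a {\it completion} of the list $\xi_3,\dots,\xi_N$ if it reproduces these numbers, with no condition on the higher ones.

It is convenient to define
\be\label{vars}
x=\frac\kappa m,\qquad r_j=\xi_{j+2}\Big(\frac m{M_P}\Big)^{j-2},\qquad z=\frac{m\kappa}{m^2+\kappa^2-\omega^2}.
\ee
On the photon branch, $z=x/(1+\sum_{j\ge1}r_jx^j)$. Lagrange inversion gives
\be\label{mom}
x=\sum_{j\ge0}\mu_jz^{j+1},\qquad \mu_j=\frac1{j+1}\,[x^j]\Big(1+\sum_{l\ge1}r_lx^l\Big)^{j+1},
\ee
where $[x^j]$ extracts the coefficient of $x^j$. Here $\mu_0=1$, and $\mu_j$ is $r_j$ plus products of lower $r_l$. Hence the first $j$ terms of either sequence determine those of the other. For $r_1=0$,
\be
\mu_1=0,\qquad\mu_2=r_2,\qquad\mu_3=r_3,\qquad\mu_4=r_4+2r_2^2,\qquad\mu_5=r_5+5r_2r_3 .
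\ee
Equation (\ref{mom}) is the relation between moments $\mu_j$ and free cumulants $r_j$ in free probability \cite{free}, although we need no result from that theory. Our criterion will involve the matrices
\be\label{H}
\big[H_n(y)\big]_{ij}=(1+y^2)\,\mu_{i+j}-y\,\mu_{i+j+1}-\mu_i\mu_j,\qquad i,j=0,\dots,n .
\ee

\subsection{Spectral representation of the dispersion relation}

We start from any $K$ that obeys (i)--(iii). We first lower $m$ by an arbitrarily small amount, without changing the notation. Then $K$ is holomorphic near the closed diamond and $K(\pm m,0)\ne0$. This shift will be removed at the end.

Introduce variables $\theta$ and $\beta$ by
\be\label{tanh}
\omega+\kappa=m\tanh(\theta+\beta),\qquad\omega-\kappa=m\tanh(\theta-\beta).
\ee
The addition formulas give
\be\label{xz}
x=\frac{\tanh(\theta+\beta)-\tanh(\theta-\beta)}2=\frac{\sinh2\beta}{\cosh2\theta+\cosh2\beta},\qquad z=\frac12\tanh2\beta .
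\ee
The function $\tanh$ maps the strip $|\im\zeta|<\pi/2$ conformally onto the plane cut along $(-\infty,-1]\cup[1,\infty)$. It preserves the sign of the imaginary part, and it maps thin strips about the real axis into thin neighborhoods of $[-1,1]$. By (i), $K$ is therefore holomorphic when the pair $(\im(\theta+\beta),\im(\theta-\beta))$ lies in
\be
(0,\tfrac\pi2)^2\ \cup\ (-\tfrac\pi2,0)^2\ \cup\ (-\delta,\delta)^2
\ee
for some $\delta>0$, with arbitrary real parts. Bochner's theorem states that a function holomorphic on a tube with open connected base extends to the tube over the convex hull of that base \cite{hormander}. Thus $K$ is holomorphic on
\be\label{hex}
|\im\beta|<\frac\pi4,\qquad|\im\theta|+|\im\beta|<\frac\pi2 .
\ee
For polynomial $K$ this is immediate. By (ii), every zero in this domain satisfies
\be\label{zeros}
|\im\theta|\le|\im\beta| .
\ee

We now count the zeros in $\theta$ at fixed $\beta$. The lines $\im\theta=\pm\pi/4$ belong to the domain (\ref{hex}), and by Eq.~(\ref{zeros}) all zeros lie strictly between them. As $\re\theta\to\pm\infty$, the point $(\omega,\kappa)$ tends to $(\pm m,0)$, uniformly for bounded $\beta$. In these two regions the extension agrees with the original $K$ by the identity theorem, so it does not vanish. Hence, locally in $\beta$, all zeros stay inside a fixed rectangle, and by the argument principle their number does not depend on $\beta$. At $\beta=0$ we have $\kappa=0$, and Eq.~(\ref{zeros}) makes $\theta$ real. Condition (iii) then shows that this number is two.

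The reflection $\omega\to-\omega$ is $\theta\to-\theta$, so the two zeros are $\pm\theta(\beta)$. By Eq.~(\ref{xz}) they have the same value of $x$. This value is
\be
X=\frac1{4\pi i}\oint x\,\frac{\pa_\theta K}{K}\,d\theta ,
\ee
which is holomorphic in $|\im\beta|<\pi/4$. For real $\beta$, Eq.~(\ref{zeros}) makes $\theta$ and $X$ real. For $\im\beta>0$, it gives $\im(\theta+\beta)\ge0\ge\im(\theta-\beta)$, and the first form of $x$ in Eq.~(\ref{xz}) shows that $\im X\ge0$.

Now regard $X$ as a function of $z=\frac12\tanh2\beta$. It is holomorphic in the plane cut along the real half-lines $|z|\ge\frac12$, it is real between the cuts, and $\im X\ge0$ in the upper half-plane. For small $z$ the two zeros lie on the photon branch, so $X(z)$ is the series (\ref{mom}). In particular, $X(0)=0$ and $X'(0)=1$. By the Nevanlinna-Loewner representation \cite{bhatia}, any function with these properties has the form
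\be\label{nev}
X(z)=\int_{-2}^2\frac{z\,d\sigma(t)}{1-tz}
\ee
for a probability measure $\sigma$. Consequently $\mu_j=\int t^jd\sigma$. Dividing by $x$, we find that the photon branch obeys
\be\label{rep}
\int_{-2}^2\frac{m^2\,d\sigma(t)}{m^2+\kappa^2-\omega^2-t\,m\kappa}=1 .
\ee

There is one more constraint. For real $\beta$, put $y=\tanh\beta$, so that $z=y/(1+y^2)$. Since $\theta$ is real, Eq.~(\ref{xz}) gives $X/y=(1+\cosh2\beta)/(\cosh2\theta+\cosh2\beta)\le1$. By Eq.~(\ref{nev}), this reads
\be\label{stab}
\int_{-2}^2\frac{d\sigma(t)}{1-ty+y^2}\le1,\qquad-1<y<1 .
\ee

To restore the original $m$, note that the $\mu_j$ are continuous in $m$ and that all the measures live on $[-2,2]$. They therefore converge weakly, and both $\mu_j=\int t^jd\sigma$ and Eq.~(\ref{stab}) pass to the limit. So does Eq.~(\ref{rep}) near the origin, since it is equivalent to the identity for the moments.

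Finally, for a real polynomial $q(t)=\sum_{i=0}^nq_it^i$ we have
\be\label{form}
\sum_{i,j}q_i\big[H_n(y)\big]_{ij}q_j=\int(1-ty+y^2)\,q^2\,d\sigma-\Big(\int q\,d\sigma\Big)^2 .
\ee
This is non-negative by the Cauchy-Schwarz inequality and Eq.~(\ref{stab}). Including the endpoints by continuity, we conclude that every stable and causal theory with gap $m$ satisfies, for each $n$,
\be\label{crit}
H_n(y)\ \text{is positive semidefinite for all}\ -1\le y\le1 .
\ee

\subsection{Local completion}

Conversely, suppose that a list $\xi_3,\dots,\xi_{2n+3}$ satisfies Eq.~(\ref{crit}). The matrices $(2\mu_{i+j}\pm\mu_{i+j+1})_{i,j=0}^n$ equal $H_n(\mp1)$ plus the positive semidefinite matrix $(\mu_i\mu_j)$, so they are positive semidefinite. By the truncated Hausdorff moment theorem \cite{krein}, this is exactly the condition for $\mu_0,\dots,\mu_{2n+1}$ to be the moments of a positive measure $\tau$ on $[-2,2]$.

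Let $E\subset L^2(\tau)$ be the space of real polynomials of degree at most $n$, so that $\dim E\le n+1$. Let $e\in E$ be the constant $1$, and let $\Gamma$ be multiplication by $t$ followed by orthogonal projection onto $E$. In the basis of orthonormal polynomials, $e=(1,0,\dots,0)^T$ and $\Gamma$ is a symmetric tridiagonal (Jacobi) matrix. It is computed from the $\mu_j$ by the Gram-Schmidt process. Since $\Gamma^ie=t^i$ for $i\le n$,
\be\label{match}
e^T\Gamma^je=\mu_j,\qquad 0\le j\le2n+1 .
\ee

Take a multiplet of vector fields $\bA_\mu$ with values in $E$, with field strengths $\mathbf F_{\mu\nu}$, and put $Q=1-ee^T$. The completion is
\be\label{uv}
S=\int d^4x\bigg[-\frac14\mathbf F_{\mu\nu}^T\mathbf F^{\mu\nu}+\frac{m^2}2\bA_\mu^TQ\bA^\mu-\frac m2\bA_\mu^T\,\Gamma\,\Pi^{\mu\nu}\bA_\nu+j^\mu e^T\bA_\mu\bigg].
\ee
It describes the photon $A_\mu=e^T\bA_\mu$ and at most $n$ Proca fields, mixed by the CFJ operator alone. It is invariant under $\delta A_\mu=\pa_\mu\Lambda$.

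The temporal and longitudinal components do not feel the mixing. For the circular polarizations, $\omega^2/m^2$ is an eigenvalue of
\be\label{U}
U(x)=1+x^2-x\Gamma-ee^T .
\ee
Since $U(0)=Q$, all states other than the photon have mass $m$. Near the origin the matrix $L=1+x^2-\omega^2/m^2-x\Gamma$ is invertible, and the eigenvalue equation becomes $e^TL^{-1}e=1$. As $L=(x/z)(1-z\Gamma)$, this is
\be
x=\sum_{j\ge0}(e^T\Gamma^je)\,z^{j+1}.
\ee
By Eqs.~(\ref{mom}) and (\ref{match}), the photon branch reproduces $\xi_3,\dots,\xi_{2n+3}$ exactly. It remains to check the three consistency conditions, which we do at all momenta.

\subsubsection{Stability}

We need $\omega^2\ge0$ for every mode. The longitudinal Proca modes have $\omega^2=|\vec k|^2+m^2$. For the transverse modes, the quadratic form of $U(x)$ on $q\in E$ is the expression (\ref{form}), with $\tau$ in place of $\sigma$ and $y=x$. Hence $U(x)\ge0$ for $|x|\le1$. For $|x|>1$ we use
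\be
U(x)=x^2\,U(1/x)+(x^2-1)\,ee^T\ge0 .
\ee
Since $\Pi$ contains no time derivative, the Hamiltonian of the free modes is a sum of ordinary oscillators with these frequencies. Therefore the completion is stable.

A frequency can vanish at $\vec k\neq0$ only on the boundary of the region (\ref{crit}). Indeed, suppose that a polynomial $q$ of degree $l$ is a null vector of $H_n(y)$ with $y\ne0$. The top moment $\mu_{2l+1}$ enters the form (\ref{form}) only through $-yq_l^2\mu_{2l+1}$, so an arbitrarily small change in it makes the form negative. (We will see that $\mu_1=0$, so $l\ge1$, and the boundary is meant within the hyperplane $\xi_3=0$.)

\subsubsection{Causality}

We need the response to a source to stay inside its light cone. The divergence of the field equations gives $Q\,\pa_\mu\bA^\mu=0$. With the Lorenz gauge for the photon, the equations become
\be\label{eom}
(\Box+m^2Q)\bA^\mu-m\,\Gamma\,\Pi^{\mu\nu}\bA_\nu=-e\,j^\mu .
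\ee
Conversely, for conserved $j^\mu$ the retarded solution of Eq.~(\ref{eom}) obeys $(\Box+m^2Q)\pa_\mu\bA^\mu=0$, so its divergence vanishes.

The principal part of Eq.~(\ref{eom}) is $\Box$ times the identity. Any such system has unique retarded and advanced Green functions, supported in the forward and backward light cones \cite{bgp}. The commutators of the field strengths and of the Proca fields are local derivatives of the difference of these two functions, so they vanish at spacelike separation. Therefore the completion is microcausal. Together with stability and $U(0)=Q$, this gives (i)--(iii).

\subsubsection{Unitarity}

We need non-negative residues. Let $v_l^\pm$ be real orthonormal eigenvectors of $U(\pm|\vec k|/m)$, with eigenvalues $\lambda_l^\pm\ge0$. The saturated propagator is
\be
SP=i\bigg[\sum_\pm\sum_l\frac{(e^Tv_l^\pm)^2\,|J_\pm|^2}{\omega^2-m^2\lambda_l^\pm}+\frac{|J_0|^2}{|\vec k|^2}\bigg],
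\ee
and no residue has the wrong sign. The modes that do not couple to $j^\mu$ are also ordinary oscillators, with positive norm. Therefore the completion is unitary.

\subsection{The consistency criterion}

The two preceding subsections prove our main result.

\medskip\noindent{\bf Theorem.} {\it Fix $m>0$, $n\ge0$ and real numbers $\xi_3,\dots,\xi_{2n+3}$. The following statements are equivalent:
\begin{itemize}
\item[(a)] the list has a stable and causal completion with gap $m$;
\item[(b)] the matrix $H_n(y)$ of Eq.~(\ref{H}) is positive semidefinite for all $-1\le y\le1$;
\item[(c)] the list has a local, gauge-invariant, stable, microcausal and unitary completion of the form (\ref{uv}), with at most $n$ Proca fields of mass $m$.
\end{itemize}}

A list that ends at an even dimension has a completion if and only if (b) holds for some value of the next coefficient. Unitarity was not assumed in (a), so it imposes no further restriction on the coefficients.

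The result extends to the whole series: {\it a function $f$ is the photon branch of some $K$ obeying (i)--(iii) if and only if it solves Eq.~(\ref{rep}) for a probability measure obeying Eq.~(\ref{stab}).} Necessity was shown above. For the converse, let $K$ be $1$ minus the left side of Eq.~(\ref{rep}). The denominator there equals $(\kappa-tm/2)^2+m^2(1-t^2/4)-\omega^2$, which vanishes neither in the tubes nor on the diamond. This gives (i), and $K(\omega,0)=-\omega^2/(m^2-\omega^2)$ gives (iii). Now apply the construction above with $\tau=\sigma$ and let $n\to\infty$. By Eq.~(\ref{match}) and $\|\Gamma\|\le2$, the functions $1-e^TL^{-1}e=\det(U-\omega^2/m^2)/\det L$ converge to $K$ locally uniformly in the tubes. They have no zeros there, so Hurwitz's theorem gives (ii).

\subsection{CPT-odd and CPT-even extensions up to dimension six}

For $n=0$ the criterion is $y^2-y\mu_1\ge0$, which gives $\xi_3=0$. This is the known exclusion of the timelike CFJ term \cite{cfj,ak}.

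For $n=2$, the theorem allows us to work with three fields, adding decoupled ones if necessary. We write
\be
\Gamma=\begin{pmatrix}0&\sqrt{r_2}&0\\\sqrt{r_2}&a&b\\0&b&a'\end{pmatrix},\qquad r_3=r_2\,a,\qquad r_4=r_2\,(a^2+b^2-r_2),
\ee
where $r_2=\xi_4\ge0$ and the relations follow from Eq.~(\ref{match}). The entry $a'$ first affects $\xi_7$, so it is free here. Taking the Schur complement of the entry $U_{00}=x^2$, stability becomes
\be\label{two}
\begin{pmatrix}x^2-ax+1-\xi_4&-bx\\-bx&x^2-a'x+1\end{pmatrix}\ge0\quad\text{for all real }x .
\ee
Thus $\xi_4\le1$, and $c=\sqrt{1-\xi_4}$ is the low-energy speed of light. From now on we assume $c>0$. The first diagonal entry requires $a=2c\alpha$ with $|\alpha|\le1$.

To eliminate $a'$, let $x_1>0$ and $-x_2<0$ be the roots of $x^2+(1-c)\alpha x-c$. Then $x_1x_2=c$ and $x_2-x_1=(1-c)\alpha$. At these two points, Eq.~(\ref{two}) gives $A_i\ge0$ and $b^2\le A_iB_i$, where
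\begin{align}
A_1&=x_1+cx_2-a,&B_1&=x_1+x_2/c-a',\nonumber\\
A_2&=x_2+cx_1+a,&B_2&=x_2+x_1/c+a'.
\end{align}
It follows that $b^2(A_1+A_2)\le A_1A_2(B_1+B_2)$. Since $A_1+A_2=c(B_1+B_2)>0$, we get $b^2\le A_1A_2/c$. Using $(A_1+A_2)^2=(1+c)^2[(1-c)^2\alpha^2+4c]$ and $A_2-A_1=(1+c)^2\alpha$, we arrive at
\be\label{disk}
b^2\le(1+c)^2(1-\alpha^2).
\ee

This condition is also sufficient. Choose $a'=-2\alpha$, and put $\gamma=b/(1+c)$, $D=\diag(c,1)$ and $O=\big(\begin{smallmatrix}\alpha&\gamma\\\gamma&-\alpha\end{smallmatrix}\big)$. The matrix (\ref{two}) is then $(xO-D)^2+x^2(1-\alpha^2-\gamma^2)$, which is non-negative by Eq.~(\ref{disk}).

We now express $b^2\ge0$ and Eq.~(\ref{disk}) in terms of the $\xi_d$. {\it For $\xi_3=0$ and $0<\xi_4<1$, the coefficients $\xi_5$ and $\xi_6$ have a consistent completion with gap $m$ if and only if}
\be\label{six}
0\ \le\ \xi_4\xi_6-\xi_5^2+\xi_4^3\frac{M_P^2}{m^2}\ \le\ (1+c)^2\bigg(\xi_4^2\frac{M_P^2}{m^2}-\frac{\xi_5^2}{4c^2}\bigg).
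\ee
On this region $a^2+b^2$ ranges from $0$ to $(1+c)^2$. The exact ranges of the individual coefficients are therefore
\be\label{ranges}
|\xi_5|\le2c\,\xi_4\frac{M_P}m,\qquad-\xi_4^2\frac{M_P^2}{m^2}\le\xi_6\le2c(1+c)\,\xi_4\frac{M_P^2}{m^2},
\ee
and all the endpoints are attained.

Thus a measured birefringence $\xi_5\neq0$ would require a new state with mass at most $2c\,\xi_4M_P/|\xi_5|$. If in addition $\xi_6\le0$, Eq.~(\ref{six}) gives $m\le\xi_4^{3/2}M_P/|\xi_5|$. Since the necessity proof used only (i)--(iii), the bounds also apply to other gapless modes. As a check, the superfluid phonon of Ref.~\cite{cmm} has $\omega^2=c^2k^2+(1-c^2)^2k^4/m^2+\cdots$, where $m$ is the gap of the radial mode. It lies exactly at the lower endpoint for $\xi_6$.

\subsection{Extensions of arbitrary dimension}

\subsubsection{Existence of a completion}

If $\xi_4=0$, then $\mu_2=0$, so $\sigma$ is concentrated at $t=0$ and $f=\kappa^2$. This recovers the rigidity found in Refs.~\cite{heller1,heller2}.

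Now let $\xi_3=0$ and $0<\xi_4<1$, and let $\xi_5,\dots,\xi_{2n+3}$ be arbitrary. As $m\to0$, all the $r_j$ with $3\le j\le2n+1$ tend to zero. By Eq.~(\ref{mom}), the odd moments tend to zero and $\mu_{2j}\to\binom{2j}j\xi_4^j/(j+1)$. These are the moments of a semicircle distribution. Its Hankel matrix $(\mu_{i+j})$ is positive definite, and its Jacobi matrix $\Gamma_0$ has zero diagonal and off-diagonal entries $\sqrt{\xi_4}$. For small $m$, the Gram-Schmidt process thus gives a matrix $\Gamma$ that obeys Eq.~(\ref{match}) and tends to $\Gamma_0$.

For any real vector $v$, we have $|v^T\Gamma_0v|\le2\sqrt{\xi_4}\,|v||Qv|$. Since $e^T(\Gamma-\Gamma_0)e=0$, we also have $|v^T(\Gamma-\Gamma_0)v|\le2\|\Gamma-\Gamma_0\||v||Qv|$. Hence
\be
v^TU(x)v\ge\big(1-\sqrt{\xi_4}-\|\Gamma-\Gamma_0\|\big)\big(x^2|v|^2+|Qv|^2\big),
\ee
which is non-negative for small $m$. Therefore, {\it a finite list with $\xi_4\ne1$ has a consistent completion for some $m>0$ if and only if either all its entries vanish, or $\xi_3=0$ and $0<\xi_4<1$.}

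\subsubsection{Size of the coefficients}

At fixed $m$, the theorem reduces any bound on $\xi_d$ to a bound for the models (\ref{uv}). A quadratic matrix polynomial that is non-negative on the real line factorizes as $U(x)=(xV^\dagger+W^\dagger)(xV+W)$, with constant $V$ and $W$ \cite{rr}. Here $V^\dagger V=1$ and $W^\dagger W=Q$. For complex $x$, $U(x)$ is one block of the block-diagonal square of
\be
\begin{pmatrix}0&W^\dagger\\W&0\end{pmatrix}+x\begin{pmatrix}0&V^\dagger\\V&0\end{pmatrix}.
\ee
The first term is Hermitian with spectrum in $\{0,\pm1\}$, and the second has norm $|x|$. Thus each eigenvalue of $U(x)$ is the square of a number within distance $|x|$ of $0$ or $\pm1$. A similar confinement of relaxational modes appears in Ref.~\cite{serantes}.

For $|x|<\frac12$ these disks are disjoint. The photon eigenvalue then stays simple, is holomorphic, and has modulus at most $|x|^2$. So $f/\kappa^2=1-r_2-r_3x-\cdots$ is bounded by $1$ in $|x|<\frac12$. Wiener's inequality \cite{bohr} states that a series $\sum_jg_j\zeta^j$ bounded by $1$ in the unit disk has $|g_j|\le1-|g_0|^2$ for $j\ge1$. With $\zeta=2x$, we obtain
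\be\label{all}
|\xi_d|\le\xi_4\,(2-\xi_4)\Big(\frac{2M_P}m\Big)^{d-4},\qquad d\ge5 .
\ee

The case $\xi_4\ll1$ is the relevant one for phenomenology. For $\xi_4>0$, the measure $d\nu=t^2d\sigma/\xi_4$ is a probability measure, and $\mu_j=\xi_4\int t^{j-2}d\nu$ for $j\ge2$. Since $r_j-\mu_j$ is at least quadratic in $\mu_2,\mu_3,\dots$, we find
\be\label{small}
\xi_d\Big(\frac m{M_P}\Big)^{d-4}=\xi_4\int_{-2}^2t^{d-4}\,d\nu(t)+O(\xi_4^2),
\ee
with a constant in the error term that depends only on $d$. To first order in $\xi_4$, the CPT-even coefficients are therefore non-negative, and each CPT-odd coefficient is bounded by its neighbors, $\xi_d^2\le\xi_{d-1}\xi_{d+1}$. To the same order, $|\xi_d|\le\xi_4(2M_P/m)^{d-4}$. The model with $a=2c$ and $b=0$ attains this value for every $d$, so Eq.~(\ref{all}) is optimal within a factor of two as $\xi_4\to0$.

\section{Conclusions}

We have determined which isotropic LIV dispersion relations of the photon can come from a consistent theory with a given mass gap. The answer is the representation (\ref{rep}) with the constraint (\ref{stab}) or, at finite mass dimension, the matrix inequality (\ref{crit}). Each allowed finite list is realized by the local action (\ref{uv}). Hence stability, causality and unitarity of the quadratic theory can give no stronger bound in terms of $m$.

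This changes both conclusions of Ref.~\cite{sp}. A CPT-even high derivative operator alone has no consistent completion, even though its velocities are subluminal at low momenta. A CPT-odd operator with $d\ge5$ has no ghost, and it has a consistent completion once a subluminal $d=4$ term is present. For both parities, a small $\xi_4$ forces new states to appear far below the scale suggested by dimensional analysis.

Our results concern the dispersion relation of the quadratic theory, and interactions may impose further conditions. They also assume a limiting cone for all signals, with respect to which $\xi_4$ is defined. Experimental limits on the speed of light relative to matter can be inserted in Eq.~(\ref{ranges}) only if the limiting speed of matter is that of this cone. We have not treated anisotropic backgrounds, where the two polarizations do not separate.

\appendix
\section{Other isotropic operators and the non-minimal Standard Model Extension}

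The isotropic sector of the non-minimal SME also contains operators with additional time derivatives. Its transverse dispersion equation depends on $\omega^2$ and $\kappa$, and solving for the light branch gives a series of the form (\ref{disp}). The theorem then applies to the resulting $\xi_d$. For instance, the timelike Myers-Pospelov model has $\omega^2-\kappa^2+g\,\omega^2\kappa=0$, with $g$ of order $1/M_P$, so that $f=\kappa^2/(1+g\kappa)$. Here $\xi_4=0$ and $\xi_5=gM_P$, and there is no completion unless a $d=4$ term is added.

To first order in LIV, the isotropic vacuum coefficients of Ref.~\cite{km} are related to ours by
\be
c^{(d)}_{(I)00}=\sqrt\pi\,\frac{\xi_d}{M_P^{d-4}}\quad(d\ \text{even}),\qquad\big|k^{(d)}_{(V)00}\big|=\sqrt\pi\,\frac{|\xi_d|}{M_P^{d-4}}\quad(d\ \text{odd}).
\ee
To this order, Eq.~(\ref{ranges}) reads $|k^{(5)}_{(V)00}|\le2c^{(4)}_{(I)00}/m$ and $0\le c^{(6)}_{(I)00}\le4c^{(4)}_{(I)00}/m^2$.

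Finally, integrating out the Proca fields in Eq.~(\ref{uv}) gives the transverse kernel
\be
\big[e^T(\omega^2-m^2U)^{-1}e\big]^{-1}=Z(\omega^2,\kappa)\,\big[\omega^2-f(\kappa)\big],
\ee
where $Z$ is analytic near the origin and $Z(\omega^2,0)=1$. The redefinition $A\to Z^{-1/2}(-\pa_t^2,\Pi)A$ is local at each order in derivatives and leaves pure gauge fields unchanged. It brings the photon terms to the form (\ref{eft}), at the cost of high derivative couplings between $j^\mu$ and the field strength.

\end{document}
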